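\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Sig}{\mathbf{\Sigma}^0_1}
\newcommand{\BC}{\mathsf{BC}(\Sig)}
\newcommand{\Del}{\mathbf{\Delta}^0_2}
\newcommand{\Diff}[1]{\mathcal{D}_{#1}(\Sig)}
\newcommand{\Tr}{\mathrm{Tr}_A}
\newcommand{\Ct}{\mathrm{Ct}_A}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Boolean combinations of open tree languages]{Regular tree languages that are Boolean combinations of open sets: a short proof}
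\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boja\'nczyk, Cavallari, Place, and Skrzypczak that two identities characterise the regular languages of infinite trees in the class $\BC$ of Boolean combinations of open sets. The proof is an induction on right ideals, with one proposition for each identity. The same induction gives their characterisation of $\Del$, and shows that every regular language in $\Del$ lies below level $\omega^\omega$ of the difference hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

A set of infinite trees is open if membership in it can always be confirmed by inspecting finitely many nodes. The Boolean combinations of such sets form one of the simplest topological classes, denoted $\BC$. Nevertheless, it is hard to tell from an automaton whether its language belongs to this class. Boja\'nczyk and Place~\cite{BP} found an \emph{effective characterisation}: a regular language is in $\BC$ exactly when its syntactic algebra satisfies two identities. This is the main theorem of the journal article by Boja\'nczyk, Cavallari, Place, and Skrzypczak~\cite[Theorem~5.1]{BCPS}.

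The difficult part is that the identities are sufficient. The proof in~\cite{BCPS} encodes strategies in a topological game as \emph{strategy trees}, makes them locally optimal for a discounted metric, and distinguishes two cases according to their limit alternation. One case goes through \emph{strategy matrices}, which are obtained and normalised using the Erd\H{o}s--Szekeres theorem and the hypergraph Ramsey theorem. The other builds a cycle in a \emph{strategy graph}.

\para{Contribution of this article.}
We prove the full theorem (Theorem~\ref{thm:main}) without these constructions. We bound the alternation of the language under a context of type $s$ directly, by induction on the right ideal generated by $s$. One identity settles the trees in which this ideal can be preserved at every depth. Every other tree has a finite prefix below which the induction hypothesis applies, and the other identity makes the resulting bound independent of the size of that prefix.

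Half of this argument also proves the characterisation of $\Del$ from~\cite[Theorem~6.1]{BCPS}, together with a bound below $\omega^\omega$ on the level in the difference hierarchy (Theorem~\ref{thm:delta}). That bound was left as a conjecture in~\cite{BCPS}, and we know of no earlier proof of it.

\para{Related work.}
The game, the algebra, and the identities come from~\cite{BP,BCPS}, and we know of no proof of the theorem other than the one given there. We keep several of its ideas; Section~\ref{sec:concl} lists them. The characterisation of $\Del$ was first stated by Facchini and Michalewski~\cite{FM}, and its proof was corrected in~\cite{BCPS}. Place and Zeitoun~\cite{PZ} use a related analysis for quantifier alternation on words, and we borrow their term \emph{chain}. Induction on the ideals of a finite monoid is a standard method, going back to Sch\"utzenberger~\cite{Sch}.

\para{Structure.}
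Section~\ref{sec:basic} fixes the notation. Sections~\ref{sec:game} and~\ref{sec:algebra} present the game and the algebra, with proofs of all the properties that we need. Section~\ref{sec:main} contains the main theorem and its proof, and Section~\ref{sec:delta} treats $\Del$.

\section{Basic notions}\label{sec:basic}

\subsection{Trees and contexts}
Fix a finite alphabet $A$. A \emph{node} is a finite word $x$ over the two directions, its \emph{depth} is its length $|x|$, and the \emph{root} is the empty word $\epsilon$. If $x$ is a prefix of $y$, possibly equal to $y$, we write $x\preceq y$ and say that $y$ is \emph{below} $x$. A \emph{tree} is a labelling of all nodes by letters of $A$. We write $\Tr$ for the set of trees and $t.x$ for the subtree of $t$ at $x$.

A \emph{multicontext} $D$ is a tree from which the subtrees at some antichain of nodes, the \emph{ports}, have been removed. Putting a tree $t$ into every port gives a tree $D[t]$. A \emph{context} is a multicontext with one port. It is \emph{trivial} if the port is the root, and $\Ct$ is the set of non-trivial contexts. For $x\preceq y$, the context $t[x,y]$ is the part of $t$ with root $x$ and port $y$. For $C,C'\in\Ct$, $t\in\Tr$, and $a\in A$, plugging into ports yields
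\begin{equation}\label{eq:ops}
CC',\qquad Ct,\qquad C^\infty=CCC\cdots,\qquad a(t,\Box),\qquad a(\Box,t).
\end{equation}
The last two are contexts whose root is labelled $a$ and has the port $\Box$ as a child.

A \emph{context environment} $E$ is a leafless tree in which each node has either a label from $A$ and two children, or the label $\Box$ and one child. Replacing every node labelled $\Box$ by a copy of $C\in\Ct$ gives a tree $E[C]$.

\subsection{Topology}
The set $\Tr$ carries the product topology, which is compact and metrisable. So does the set of contexts with a given port, and $\Ct$ is the disjoint sum of these spaces. For $d\geq1$, a \emph{$d$-cylinder} is the open set of all trees with prescribed labels at the depths smaller than $d$. Its \emph{ports} are the nodes of depth $d$. The map $t\mapsto(t.x)_{|x|=d}$ is a homeomorphism from a $d$-cylinder onto a finite power of $\Tr$.

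A set is in $\BC$ if it is a finite Boolean combination of open sets. It is in $\Del$ if both it and its complement are $G_\delta$, i.e.\ countable intersections of open sets. Both classes are closed under Boolean operations and continuous preimages, and $\BC\subseteq\Del$ in metrisable spaces.

\subsection{Classical tools}
The proof of the main theorem uses three outside results.
\begin{itemize}
\item \emph{K\"onig's lemma.} An infinite prefix-closed set of nodes contains an infinite branch.
\item \emph{Ramsey's theorem.} A finite colouring of the triples of positive integers has an infinite homogeneous set. For every $k$ there is $r$ such that every $k$-colouring of the pairs from $\{1,\dots,r\}$ has a homogeneous set of size five.
\item \emph{Baire's theorem.} Two dense $G_\delta$ subsets of a non-empty compact metrisable space intersect.
\end{itemize}

\section{The game and its chains}\label{sec:game}

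Let $X_1,\dots,X_n$ be subsets of a topological space $X$. The game $\HH(X_1,\dots,X_n)$ starts with $U_0=X$. In round $i$, Alternator picks a point $x_i\in X_i\cap U_{i-1}$, and Constrainer answers with an open set $U_i$ such that $x_i\in U_i\subseteq U_{i-1}$. Alternator wins if he is able to make all $n$ moves. The game $\HH^{\in,\notin}(L,n)$ is the one with the $n$ sets $L,X\setminus L,L,\dots$

It is convenient to replace strategies by closures. Let $f$ be any map from $X$ to a finite set. For each finite sequence $\bar c$ of elements of that set, define a closed set $K_f(\bar c)$ by
\[
K_f()=X,\qquad K_f(c,\bar c)=\overline{f^{-1}(c)\cap K_f(\bar c)}.
\]
We call $\bar c$ a \emph{chain of $f$} if $K_f(\bar c)\neq\emptyset$.

The game $\HH(f^{-1}(c_1),\dots,f^{-1}(c_n))$ is won by Alternator if $(c_1,\dots,c_n)$ is a chain, and by Constrainer otherwise. Indeed, by induction on $n$, Alternator wins from an arbitrary open set $U_0$ exactly when $U_0$ meets $K_f(c_1,\dots,c_n)$. He needs a point of $U_0\cap f^{-1}(c_1)$ all of whose neighbourhoods meet the closed set $K_f(c_2,\dots,c_n)$, which means that the point lies in that set.

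A \emph{change} in a sequence is an index $i$ with $c_i\neq c_{i+1}$. Let $\alt(f)$ be the supremum of the number of changes in a chain of $f$. The set of chains has \emph{bounded alternation} if $\alt(f)<\infty$.

\begin{lem}\label{lem:chains}
Chains have the following properties.
\begin{enumerate}
\item[(a)] Deleting or duplicating an entry of a chain gives a chain.
\item[(b)] If $g$ is continuous, then every chain of $f\circ g$ is a chain of $f$.
\item[(c)] If an open set $U$ meets $K_f(\bar c)$, then $\bar c$ is a chain of $f\restr U$.
\item[(d)] Let $f(x_1,\dots,x_k)=\varphi(f_1(x_1),\dots,f_k(x_k))$ on a product space, where each $f_i$ has finite range. The chains of $f$ are exactly the results of applying $\varphi$ entrywise to chains $\bar c_1,\dots,\bar c_k$ of $f_1,\dots,f_k$ of equal length.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $K_f(c,c,\bar c)=K_f(c,\bar c)\subseteq K_f(\bar c)$, and that $K_f(c,\bar c)$ depends monotonically on $K_f(\bar c)$. The other items follow, respectively, from
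\begin{gather*}
g\big(K_{f\circ g}(\bar c)\big)\subseteq K_f(\bar c),\qquad
K_{f\restr U}(\bar c)=U\cap K_f(\bar c),\\
K_f(\bar c)=\bigcup_{\varphi(\bar c_1,\dots,\bar c_k)=\bar c}K_{f_1}(\bar c_1)\times\dots\times K_{f_k}(\bar c_k).
\end{gather*}
Each formula holds by induction on the length of $\bar c$. The first uses $g(\overline Y)\subseteq\overline{g(Y)}$, the second uses $U\cap\overline{U\cap Y}=U\cap\overline Y$, and the third uses that closure commutes with finite unions and products.
\end{proof}

The next lemma is a form of Hausdorff's classical analysis of differences of open sets.

\begin{lem}\label{lem:hausdorff}
We have $\alt(f)<\infty$ if and only if every set $f^{-1}(c)$ is in $\BC$.
\end{lem}

\begin{proof}
If $\alt(f)<\infty$, then only finitely many chains have no two consecutive entries equal. Given $x$, take a longest such chain $\bar c$ with $x\in K_f(\bar c)$. It begins with $f(x)$, since $x\in K_f(f(x),\bar c)$. Hence $f(x)$ is determined by the membership of $x$ in finitely many closed sets.

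Conversely, let $f(x)=\varphi(\chi_1(x),\dots,\chi_k(x))$, where the $\chi_i$ are characteristic functions of open sets. The pair $(1,0)$ is not a chain of $\chi_i$, so $\alt(\chi_i)\leq1$. Lemma~\ref{lem:chains}(d), together with (b) for the diagonal map, gives $\alt(f)\leq k$.
\end{proof}

\section{The algebra on trees}\label{sec:algebra}

From now on $L\subseteq\Tr$ is \emph{regular}, i.e.\ recognised by a non-deterministic parity automaton.

\subsection{The syntactic algebra}
A \emph{test} is a map $t\mapsto D[t]$ for a multicontext $D$, or a map $C\mapsto E[C]$ for a context environment $E$. Two trees, or two non-trivial contexts, are \emph{equivalent} if no test sends exactly one of them into $L$. The equivalence classes are called \emph{types}. We write $H_L$ for the set of tree types, $V_L$ for the set of context types, and $\alpha$ for the map that assigns types. The language $L$ is a union of types, since the identity map is a test.

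Fix all but one argument of an operation in~\eqref{eq:ops} and follow it by a test. The result is again a test. So these operations are well defined on types, and they form the \emph{syntactic algebra} $(H_L,V_L)$. It inherits associativity and the laws $(v^n)^\infty=v^\infty$ and $(vw)^\infty=v(wv)^\infty$. We give the trivial context a new neutral type $1$ and put $V_L^1=V_L\sqcup\{1\}$.

Fix an automaton for $L$. The \emph{profile} of a tree is the set of states from which it is accepted. The \emph{profile} of a context $C\in\Ct$ is the set of triples $(q,\ell,q')$ such that some run on $C$, accepting on all infinite branches, has $q$ at the root, $q'$ at the port, and highest priority $\ell$ on the path between them. There are finitely many profiles.

\begin{lem}\label{lem:profiles}
The profile determines the type, so $H_L$ and $V_L$ are finite. Moreover, if $C_0,C_1,\ldots\in\Ct$ and $C_1,C_2,\dots$ have the same profile, then $\alpha(C_0C_1C_2\cdots)=\alpha(C_0)\alpha(C_1)^\infty$.
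\end{lem}

\begin{proof}
Take a tree with an accepting run. Replace any family of non-overlapping pieces, each a subtree or a non-trivial context, by pieces with the same profiles, and equip the new pieces with matching runs. A branch of the new tree either ends up inside one piece, where it is accepting, or corresponds to an old branch with the same highest priority seen infinitely often. So the new tree is accepted. Apply this to the trees $D[t]$, $E[C]$, and $D[C_0C_1C_2\cdots]$.
\end{proof}

As $V_L$ is finite, we can fix $\sharp\geq1$ such that $v^\sharp$ is idempotent for all $v\in V_L$.

\begin{lem}\label{lem:types}
If $L$ is in $\BC$, or in $\Del$, then so is every tree type and every context type.
\end{lem}

\begin{proof}
Finitely many tests distinguish all the types, so a type is a Boolean combination of preimages of $L$ under tests. Tests are continuous: a label of the result depends on at most one label of the argument and, for contexts, on the position of the port.
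\end{proof}

\subsection{The game on types}
Let $\HH_L$ and $\VV_L$ be the sets of chains of $\alpha\colon\Tr\to H_L$ and of $\alpha\colon\Ct\to V_L$. By Section~\ref{sec:game}, they consist of the sequences of types for which Alternator wins the game, which is how they are defined in~\cite{BCPS}. (For contexts, Constrainer is there restricted to basic open sets. This makes no difference, as smaller sets only help him.) Items (b) and (d) of Lemma~\ref{lem:chains} give the following.

\begin{fact}\label{ft:ops}
Suppose that a context depends continuously on finitely many trees or contexts, and that its type is a function $\varphi$ of their types. Applying $\varphi$ entrywise to chains of types of equal length gives a member of $\VV_L$.
\end{fact}

\section{Effective characterisation of $\BC$}\label{sec:main}

\begin{thm}[\cite{BP,BCPS}]\label{thm:main}
Let $L$ be a regular language of infinite trees. The following are equivalent.
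\begin{enumerate}
\item $L\in\BC$.
\item For all but finitely many $n$, Constrainer wins $\HH^{\in,\notin}(L,n)$.
\item $\HH_L$ has bounded alternation.
\item The algebra $(H_L,V_L)$ satisfies
\begin{align}
u^\sharp uw^\sharp=u^\sharp vw^\sharp&=u^\sharp ww^\sharp
 &&\text{if $(u,v,w)\in\VV_L$ or $(w,v,u)\in\VV_L$,}\label{eq:bool}\\
(u_2w_2^\sharp v)^\sharp u_1w_1^\infty&=(u_2w_2^\sharp v)^\infty
 &&\text{if $(u_1,u_2),(w_1,w_2)\in\VV_L$ and $v\in V_L$.}\label{eq:limit}
\end{align}
\end{enumerate}
\end{thm}

\subsection{Overview of the proof}
By Lemma~\ref{lem:chains}(a), Condition~2 says that $\alt(\chi_L)<\infty$ for the characteristic function $\chi_L$ of $L$. So $1\Leftrightarrow2$ is Lemma~\ref{lem:hausdorff}. The equivalence $1\Leftrightarrow3$ follows from Lemmas~\ref{lem:hausdorff} and~\ref{lem:types}, since $L$ is a union of types. We prove $1\Rightarrow4$ in Subsection~\ref{ssec:easy}, using the witnesses from~\cite[Section~5.2]{BCPS}. The implication $4\Rightarrow3$ occupies Subsection~\ref{ssec:hard}.

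\subsection{The implication $1\Rightarrow4$}\label{ssec:easy}

\begin{lem}
If $L\in\BC$, then~\eqref{eq:bool} holds.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:types} and~\ref{lem:hausdorff}, the set $\VV_L$ has bounded alternation. Let $(u,v,w)\in\VV_L$. Start with a product of $n\sharp+1$ factors equal to $u$. Go through the factors from right to left, turning each one first into $v$ and then into $w$. The successive values of each factor form a chain. By Fact~\ref{ft:ops}, so do the successive values of the product. While the factor number $i\sharp+1$ is treated, for $0<i<n$, the product takes the values $u^\sharp uw^\sharp$, $u^\sharp vw^\sharp$, $u^\sharp ww^\sharp$. Unless these are equal, the chain has at least $n-1$ changes, which is impossible for large $n$. If $(w,v,u)\in\VV_L$, run the same process backwards.
\end{proof}

\begin{lem}\label{lem:baire}
If $L\in\Del$, in particular if $L\in\BC$, then~\eqref{eq:limit} holds.
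\end{lem}

\begin{proof}
Put $p=u_2w_2^\sharp v$ and $e=p^\sharp$. As $(u_1,u_2)$ is a chain, some context $P$ of type $u_1$ is a limit of contexts $P_n$ of type $u_2$. Likewise, some $Q$ of type $w_1$ is a limit of contexts $Q_n$ of type $w_2$. Choose contexts $G$ of type $e$ and $Z$ of type $vp^{\sharp-1}$, and let
\[
S=\{CG^\infty\mid\alpha(C)=e\},\qquad T=\{CPQ^\infty\mid\alpha(C)=e\}.
\]
If $C$ has type $e$, then so do $CG^n$ and $CP_nQ_n^{n\sharp}Z$. The limits
\[
CG^nPQ^\infty\longrightarrow CG^\infty,\qquad
CP_nQ_n^{n\sharp}ZG^\infty\longrightarrow CPQ^\infty
\]
therefore show that $S$ and $T$ have the same closure $Y$. The types $p^\infty\supseteq S$ and $eu_1w_1^\infty\supseteq T$ are $G_\delta$ by Lemma~\ref{lem:types}, and both have a dense intersection with $Y$. By Baire's theorem they intersect, so they are equal.
\end{proof}

\subsection{The implication $4\Rightarrow3$}\label{ssec:hard}

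For $s\in V_L^1$, define
\[
f_s\colon\Tr\to H_L,\qquad f_s(t)=s\,\alpha(t).
\]
We will show that $\alt(f_s)<\infty$, by induction on the size of the right ideal $sV_L^1$. The case $s=1$ is Condition~3. The following notions are all relative to $s$.

\begin{defi}
A type $u\in V_L^1$ is \emph{reversible} if $suz=s$ for some $z\in V_L^1$. A node $x$ is \emph{live} in a tree $t$ if $\alpha(t'[\epsilon,x])$ is reversible for some tree $t'$ that agrees with $t$ at all depths smaller than $|x|$. A tree is \emph{persistent} if it has live nodes at every depth.
\end{defi}

A left factor of a reversible type is reversible, so the live nodes form a prefix-closed set, which contains the root. If $u$ is irreversible, then $suV_L^1\subsetneq sV_L^1$.

The \emph{port types} of a cylinder $U$ are the types $\alpha(t[\epsilon,x])$, where $t\in U$ and $x$ is a port of $U$. If a tree $t$ is not persistent, let $d$ be the least depth without a live node, and let $U(t)$ be the $d$-cylinder containing $t$. By definition, \emph{all port types of $U(t)$ are irreversible}.

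\subsubsection{Persistent trees}

\begin{prop}\label{pro:persistent}
If~\eqref{eq:limit} holds, then $f_s$ is constant on the persistent trees.
\end{prop}

\begin{proof}
Let $t$ be persistent. By K\"onig's lemma it has a branch $x_0\prec x_1\prec\cdots$ of live nodes, with $|x_k|=k$. Let the tree $t_k$ witness that $x_k$ is live. Then $t_k\to t$. Colour each triple $0<i<j<k$ by
\[
\text{the profile of }t[x_i,x_j],\qquad \alpha(t_k[\epsilon,x_i]),\qquad \alpha(t_k[x_i,x_j]).
\]
Take an infinite homogeneous set $I$, and call the last two components of its colour $u_2$ and $w_2$. Let $i<j$ be the two least elements of $I$, and put $u_1=\alpha(t[\epsilon,x_i])$ and $w_1=\alpha(t[x_i,x_j])$. Then:
\begin{itemize}
\item $\alpha(t)=u_1w_1^\infty$, by Lemma~\ref{lem:profiles};
\item $(u_1,u_2),(w_1,w_2)\in\VV_L$, by letting $k\in I$ tend to infinity;
\item $u_2w_2=u_2$, since both sides equal $\alpha(t_k[\epsilon,x_j])$ for large $k\in I$;
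\item $u_2$ is reversible, being a left factor of $\alpha(t_k[\epsilon,x_k])$.
\end{itemize}
Choose $z$ with $su_2z=s$ and put $p=u_2z=u_2w_2^\sharp z$, so that $sp=s$. For any $q\in V_L$ with $sq=s$, Identity~\eqref{eq:limit} with $v=zq$ gives
\[
f_s(t)=s(pq)^\sharp u_1w_1^\infty=s(pq)^\infty.
\]
Now let $t'$ be another persistent tree, and obtain $p'$ from it in the same way. Then
\[
f_s(t)=s(pp')^\infty=sp(p'p)^\infty=s(p'p)^\infty=f_s(t').\qedhere
\]
\end{proof}

\subsubsection{Cylinders}

The point of the next proposition is that the bound does not depend on the depth of the cylinder.

\begin{prop}\label{pro:cylinder}
Assume~\eqref{eq:bool}. There is a number $M$, depending only on $L$, with the following property. If $U$ is a cylinder, $B\geq1$, and $\alt(f_{su})\leq B$ for every port type $u$ of $U$, then $\alt(f_s\restr U)\leq MB$.
\end{prop}

\begin{proof}
Let $r$ be given by Ramsey's theorem for pairs with $2|V_L^1||H_L|$ colours, and let $M=2^r|V_L|$.

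The type of a tree in $U$ is a function of the types of its subtrees at the ports. So by Lemma~\ref{lem:chains}(d), every chain of $f_s\restr U$ has the form $(f_s(t_1),\dots,f_s(t_n))$, where $t_1,\dots,t_n\in U$ and
\begin{equation}\label{eq:ports}
\big(\alpha(t_1.x),\dots,\alpha(t_n.x)\big)\in\HH_L\qquad\text{for every port }x.
\end{equation}
Insert intermediate trees, replacing the subtrees at the ports one at a time. This only duplicates entries in~\eqref{eq:ports}, and it does not decrease the number of changes. We may thus assume that \emph{step} $m$, from $t_m$ to $t_{m+1}$, affects a single port. Call this step \emph{visible} if $f_s(t_m)\neq f_s(t_{m+1})$. Suppose, for a contradiction, that more than $MB$ steps are visible.

For nodes $y\preceq z$ no deeper than the ports, write
\[
v_m(y,z)=\alpha(t_m[y,z]),\qquad h_m(y)=\alpha(t_m.y).
\]
For $t\in U$ and $y\prec z$, the context $t[y,z]$ is built in a fixed way from the subtrees at the ports, by finitely many operations~\eqref{eq:ops}. Hence Fact~\ref{ft:ops} gives
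\begin{equation}\label{eq:zone}
\big(v_1(y,z),\dots,v_n(y,z)\big)\in\VV_L.
\end{equation}

\para{Each port has few visible steps.}
Let $m$ be a visible step at a port $x$. Then $u=v_m(\epsilon,x)=v_{m+1}(\epsilon,x)$ is a port type, and $m$ is a change in the chain $(su\,h_1(x),\dots,su\,h_n(x))$ of $f_{su}$. Summing over $u$, at most $|V_L|B$ visible steps take place at $x$.

\para{Many visible steps branch off one path.}
Let the \emph{weight} of a node be the number of visible steps at ports below it. Walk from the root to a port, always moving to a child of greatest weight. The weight starts above $2^r|V_L|B$, ends at most at $|V_L|B$, and keeps at least half of its value in each move. So it drops at least $r$ times, say on leaving the nodes $y_1\prec\dots\prec y_r$. For each $i$, choose a visible step $m_i$ at a port below the child of $y_i$ that the walk avoids. These steps are distinct, and the port of $m_i$ is below $y_j$ if and only if $j\leq i$.

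\para{One of these steps is not visible.}
Colour each pair $i<j$ by
\[
v_{m_j}(\epsilon,y_i),\qquad h_{m_i}(y_j),\qquad\text{and whether }m_i<m_j.
\]
Pass to a homogeneous set of size five and renumber it $1,\dots,5$. Call the first two components of its colour $p$ and $h$, and put
\[
u=v_{m_5}(y_2,y_4),\qquad w=v_{m_1}(y_2,y_4).
\]
The colours of the pairs $\{2,5\}$ and $\{4,5\}$ give $pu=p$. Those of $\{1,2\}$ and $\{1,4\}$ give $wh=h$.

Let $m$ be either $m_3$ or $m_3+1$, and put $v=v_m(y_2,y_4)$. The port of $m_3$ is below $y_2$ and not below $y_4$, so in both cases $v_m(\epsilon,y_2)=p$ and $h_m(y_4)=h$. The sequence $m_1,\dots,m_5$ is monotone, so $m$ lies between $m_1$ and $m_5$. By~\eqref{eq:zone} and Lemma~\ref{lem:chains}(a), one of $(u,v,w)$ and $(w,v,u)$ is in $\VV_L$. Identity~\eqref{eq:bool} now yields
\[
\alpha(t_m)=pvh=p\,u^\sharp vw^\sharp\,h=p\,u^\sharp uw^\sharp\,h=ph.
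\]
Thus $t_{m_3}$ and $t_{m_3+1}$ have the same type, although step $m_3$ is visible.
\end{proof}

\subsubsection{The induction}

Assume both identities. By the induction hypothesis, there is $B\geq1$ such that $\alt(f_{su})\leq B$ for all irreversible $u$. (If there is no such $u$, take $B=1$.)

Consider a chain $(c_1,\dots,c_n)$ of $f_s$ with $n\geq2$ and no two consecutive entries equal. By Proposition~\ref{pro:persistent}, for some $i\in\{1,2\}$ no persistent tree has the value $c_i$. Pick
\[
t\in f_s^{-1}(c_i)\cap K_{f_s}(c_{i+1},\dots,c_n).
\]
This tree is not persistent, and by Lemma~\ref{lem:chains}(c) the sequence $(c_i,\dots,c_n)$ is a chain of $f_s\restr U(t)$. All port types of $U(t)$ are irreversible, so Proposition~\ref{pro:cylinder} gives $n-i\leq MB$. Hence $\alt(f_s)\leq MB+1$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Effective characterisation of $\Del$}\label{sec:delta}

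Without Identity~\eqref{eq:bool}, the bound on a cylinder may grow with its depth. The induction still works if we count with ordinals.

For a countable ordinal $\theta$, a set $Y$ is in $\Diff{\theta}$ if there is a non-decreasing sequence $(O_\eta)_{\eta<\theta}$ of open sets such that $x\in Y$ exactly when the least $\eta$ with $x\in O_\eta$ exists and differs from $\theta$ in parity. In a Polish space, such as $\Tr$, each class $\Diff{\theta}$ is contained in $\Del$ \cite[Theorem~22.27]{Kec}.

\begin{thm}\label{thm:delta}
Let $L$ be a regular language of infinite trees. The following are equivalent.
\begin{enumerate}
\item $L\in\Del$.
\item The algebra $(H_L,V_L)$ satisfies~\eqref{eq:limit}.
\item $L\in\Diff{\omega^N+2}$, where $N=|V_L|+1$.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Lemma~\ref{lem:baire}, only $2\Rightarrow3$ needs a proof. We use the familiar device of an ordinal counter. A \emph{countdown} for a map $f$ on $\Tr$ is an ordinal-valued map $\rho$ such that every $t$ has a neighbourhood whose members $t'$ satisfy $\rho(t')\leq\rho(t)$, with equality only if $f(t')=f(t)$. We show by induction on $k=|sV_L^1|$ that $f_s$ has a countdown $\rho_s\leq\omega^k$.

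Put $\rho_s(t)=\omega^k$ if $t$ is persistent. Otherwise put
\[
\rho_s(t)=\bigoplus_{x\text{ a port of }U(t)}\ \ \bigoplus_{u\text{ irreversible}}\rho_{su}(t.x),
\]
where $\oplus$ is the natural sum of ordinals, which is strictly increasing in each argument. There are finitely many summands, each at most $\omega^{k-1}$, so the sum is smaller than $\omega^k$.

At a persistent tree, the countdown condition holds by Proposition~\ref{pro:persistent}. Let $t$ be non-persistent. Whether a node is live depends only on the labels at smaller depths, so every $t'\in U(t)$ is non-persistent and has $U(t')=U(t)$. For $t'$ close enough to $t$, each summand of $\rho_s(t')$ is at most the corresponding summand of $\rho_s(t)$. If the two sums are equal, then so are all the summands, and hence $f_{su}(t'.x)=f_{su}(t.x)$ for all ports $x$ and all irreversible $u$. In that case, turn $t$ into $t'$ one port at a time. The context surrounding the affected port always has an irreversible type, so $f_s$ never changes. Thus $f_s(t')=f_s(t)$, and $\rho_s$ is a countdown.

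Finally, let $\rho=\rho_1$, a countdown for $\alpha$. For $\eta\leq\omega^N$ put
\[
O_{2\cdot\eta}=\{t\mid\rho(t)<\eta,\text{ or }\rho(t)=\eta\text{ and }t\notin L\},\qquad
O_{2\cdot\eta+1}=\{t\mid\rho(t)\leq\eta\}.
\]
These sets are open by the countdown condition. They form a non-decreasing sequence of the even length $\omega^N+2$, and a tree is in $L$ exactly when it first appears at an odd index.
\end{proof}

Duparc and Murlak~\cite{DM} constructed regular tree languages of every Wadge rank below $\omega^\omega$. Theorem~\ref{thm:delta} supplies the matching upper bound within $\Del$, as conjectured in~\cite[Sections~1 and~7]{BCPS}.

\section{Conclusions}\label{sec:concl}

The two identities have separate roles. Identity~\eqref{eq:limit} allows an induction on right ideals, which already places the language below level $\omega^\omega$. Identity~\eqref{eq:bool} reduces the cost of each step of this induction from a factor $\omega$ to a finite factor.

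\subsection{Comparison with the original proof}
Apart from the definitions and the witnesses in Subsection~\ref{ssec:easy}, we owe the following ideas to~\cite{BP,BCPS}. Proposition~\ref{pro:persistent} combines two arguments from~\cite[Section~5.5]{BCPS}: the Ramsey argument that describes the edges of the strategy graph, and the computation along a cycle of that graph. Live nodes resemble the essential nodes of~\cite[Section~6.1]{BCPS}. Finding, by repeated halving, many changes that branch off one path, and then applying Ramsey's theorem, is also the plan of~\cite[Section~5.4]{BCPS}.

The saving comes from applying the induction hypothesis at the ports of a finite prefix. It bounds the number of visible steps at each port, whatever the strategy. There is thus no need to represent strategies by infinite objects, to optimise them, or to distinguish cases by their behaviour in the limit. In addition, colouring a pair by a prefix type and a suffix type gives the equations $pu=p$ and $wh=h$ at once. These are all that Identity~\eqref{eq:bool} needs, so no matrices have to be built or normalised.

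\subsection{Further work}
Theorem~\ref{thm:delta} bounds the level of a regular $\Del$ language in the difference hierarchy, but does not compute it. The problem of deciding the individual transfinite levels, posed in~\cite{BCPS}, is not settled by our argument.

\end{document}
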